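\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\HD}{HD}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hausdorff content and critical atoms]{On Hausdorff content and critical atoms of unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera-Letelier and Shen proved that the critical point of a unicritical polynomial with \emph{a priori} bounds is not an atom of the conformal measure of minimal exponent.
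We give a short proof, based on Koebe's theorem and a maximum principle for the Hausdorff content of the Julia set.
The same estimates give their criterion for an atom at higher exponents.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a complex polynomial of degree at least~$2$, with Julia set~$J$.
Following Sullivan~\cite{Sul83}, a Borel probability measure~$\mu$ on~$J$ is \emph{conformal of exponent $t>0$} if
$$ \mu(f(E))=\int_E |Df|^t\,d\mu $$
whenever $f$ is injective on the Borel set~$E$.
By a theorem of Denker and Urba\'nski~\cite{DU91}, completed by Przytycki~\cite{Prz93}, there is a least exponent~$h$ for which such a measure exists, and $h$ is the supremum of the Hausdorff dimensions of the hyperbolic subsets of~$J$.
In particular,
\begin{equation}\label{e:DUP}
h\le \HD(J).
\end{equation}

We are concerned with \emph{unicritical} polynomials, which up to affine conjugacy are the maps $f(z)=z^d+c$ with $d\ge2$, and with the following hypothesis from~\cite{RS13}.

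\begin{definition}\label{d:bounds}
The map $f(z)=z^d+c$ has \emph{a priori bounds} if $0$ is recurrent and not periodic, and if for some $\tau>0$ there are topological disks $V\ni0$ of arbitrarily small diameter with the following property.
Whenever $n\ge1$ and $f^n(0)\in V$, the component~$U$ of $f^{-n}(V)$ containing~$0$ has its closure in~$V$, and is enclosed by an annulus in $V\setminus\overline U$ of modulus at least~$\tau$.
\end{definition}

For these maps the conformal measure of exponent~$h$ is unique~\cite{Pra98}, a fact we do not use.
Our purpose is to give a simple proof of the main result of~\cite{RS13}.

\begin{theoalph}[Rivera-Letelier and Shen]\label{t:main}
If $f(z)=z^d+c$ has a priori bounds, then no conformal measure of minimal exponent has an atom at~$0$.
\end{theoalph}

Define the \emph{Poincar\'e series} by
$$ \cP(w,t):=\sum_{n=0}^\infty \cP_n(w,t),
\qquad
\cP_n(w,t):=\sum_{z\in f^{-n}(w)}|Df^n(z)|^{-t}. $$
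If a conformal measure~$\mu$ of exponent~$t$ has an atom at~$0$, then each $z$ in $f^{-n}(0)$ has mass $|Df^n(z)|^{-t}\mu(\{0\})$, so $\cP(0,t)$ is finite.
In view of~\eqref{e:DUP}, Theorem~\ref{t:main} is therefore a consequence of the following.

\begin{thm}\label{t:dimension}
If $f(z)=z^d+c$ has a priori bounds and $\cP(0,t)<\infty$ for some $t>0$, then $\HD(J)<t$.
\end{thm}

Our estimates also give the other result of~\cite{RS13}.

\begin{theoalph}[Rivera-Letelier and Shen]\label{t:criterion}
If $f(z)=z^d+c$ has a priori bounds and $t>h$, then $\cP(0,t)<\infty$ is equivalent to $\sum_{n\ge0}|Df^n(c)|^{-t/d}<\infty$.
\end{theoalph}

\subsection{Strategy and organization}
In~\cite{RS13}, Theorem~\ref{t:main} is deduced from Theorem~\ref{t:criterion}, and both rest on the theory of backward contracting maps.
The inputs are expansion away from the critical point~\cite[Corollary~8.3]{Riv07}, the summability criterion of~\cite{LS13}, and, from~\cite{RS14}, nice sets, polynomial shrinking, and the divergence of the Poincar\'e series.
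One could bypass Theorem~\ref{t:criterion} in that argument, but not the divergence result, which carries the difficulty.
We use none of these inputs.
Apart from the theorem of Denker, Przytycki, and Urba\'nski, we need only textbook facts, recalled in~\S\ref{s:preliminaries}.
Theorem~\ref{t:dimension} also follows from~\cite{RS13,RS14}, so our contribution lies in the proofs.

The main idea is to work with the $s$-dimensional Hausdorff content on~$J$ in place of a conformal measure.
The content is finite, and it decays like a power on small balls for trivial reasons.
A maximum principle then shows that a small ball around~$0$ carries only a small \emph{fraction} of the content of~$J$, uniformly in~$s$.
Covering~$J$ by pull-backs, we bound its content by a multiple of itself.
The factor is a finite sum that is less than~$1$ at $s=t$, hence also at some $s<t$.
This is done in~\S\ref{s:dimension}, after two estimates on pull-backs in~\S\ref{s:contraction}.
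The remaining sections, \S\S\ref{s:direct} and~\ref{s:reverse}, serve only to prove Theorem~\ref{t:criterion}.

Several ideas are borrowed.
Lemma~\ref{l:size} and Proposition~\ref{p:bc} are a condensed form of the argument in~\cite[\S3]{RS13}, which extends~\cite{LS10}.
Proposition~\ref{p:mane} adapts the covering argument in the proof of Ma\~n\'e's theorem~\cite{Man93,ST00}.
In Lemmas~\ref{l:annulus} and~\ref{l:entry}, a bounded loss at each passage near~$0$ is paid for by a large change of scale, as in~\cite{LS08}.
Lowering the exponent in a finite sum is modeled on finite-size criteria in percolation, see~\cite{DT16}.
Finally, the route to Theorem~\ref{t:criterion} through condition~\eqref{e:summable}, and the use of truncated series, come from~\cite{LS13,RS13}.

\section{Preliminaries}\label{s:preliminaries}
From now on $f(z)=z^d+c$, and $0$ is recurrent and not periodic, so that $0\in J$.
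Put $c_n:=f^n(0)$, $B(r):=B(0,r)$, and $\|E\|:=\sup_{z\in E}|z|$.
For a ball~$D$, we denote by $\frac12D$ the concentric ball of half the radius.
The letter~$C$ denotes constants that may depend on~$f$ and on the parameters fixed in the statement at hand, but not on variable radii or iterates.

Recall that $J$ is the boundary of the basin of infinity, and that the backward orbit of~$0$ is dense in~$J$.
Moreover, given $\eps>0$, for all large~$n$ we have $f^n(B(y,\eps))\supset J$ for every $y\in J$.
See~\cite{Mil06}.

\subsection{Distortion}
We use Koebe's theorem in three forms, see~\cite{Pom92}.
First, let $\phi:\D\to V$ be conformal, let $\lambda\in(0,1)$, and let $g$ be univalent on~$V$.
Then for $x,y\in\phi(\lambda\D)$ we have
\begin{equation}\label{e:K1}
C^{-1}|Dg(\phi(0))|\,|x-y|\le|g(x)-g(y)|\le C|Dg(\phi(0))|\,|x-y|,
\end{equation}
where $C$ depends only on~$\lambda$.
Next, if $g$ is univalent on $D=B(w,R)$ and omits the value~$b$, then
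\begin{equation}\label{e:K2}
R\,|Dg(w)|\le4|g(w)-b|,
\end{equation}
and consequently, for an absolute constant $C_0>1$,
\begin{equation}\label{e:K3}
|g(x)-b|\le C_0|g(y)-b|\quad\text{for all }x,y\in\tfrac12D.
\end{equation}

\subsection{Pull-backs}
A \emph{pull-back of order $n\ge0$} of a domain~$V$ is a component of $f^{-n}(V)$.
It is \emph{critical} if $n\ge1$ and it contains~$0$.
An \emph{inverse branch} of~$f^n$ on~$V$ is a holomorphic map $g:V\to\C$ such that $f^n\circ g$ is the identity.
Put
$$ \sigma(R):=\sup\{\|Y\| : Y\text{ is a critical pull-back of }B(R)\}. $$
This function is positive, finite, and non-decreasing.
A pull-back of~$B(R)$ either omits~$c$ or lies in $B(c,\sigma(R)^d)$.
Hence
\begin{equation}\label{e:omit}
\text{each pull-back of $B(R)$ omits a point $b$ with $|b-c|\le\sigma(R)^d$.}
\end{equation}
We call~$f$ \emph{backward contracting} if $\sigma(R)/R\to0$ as $R\to0$.
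This is a reformulation of the notion introduced in~\cite{Riv07}.

\begin{lem}\label{l:branch}
Let $V$ be a topological disk whose critical pull-backs of order at most~$n$ lie in a set~$A$.
Let $E$ be a connected set such that $f^n(E)\subset V$, and such that none of $E,\dots,f^{n-1}(E)$ is contained in~$A$.
Then $E\subset g(V)$ for an inverse branch~$g$ of~$f^n$ on~$V$.

In particular, if a domain $V'\subset V$ contains all critical pull-backs of~$V$, then each pull-back of~$V'$ lies in $g(V')$ for some inverse branch~$g$ on~$V$.
\end{lem}
\begin{proof}
Let $W$ be the pull-back of~$V$ of order~$n$ containing~$E$.
None of $W,\dots,f^{n-1}(W)$ lies in~$A$, so none contains~$0$, and $f^n:W\to V$ is conformal.
For the second assertion, take as~$E$ the given pull-back, and as~$n$ the least integer with $f^n(E)\subset V'$.
\end{proof}

\section{From \emph{a priori} bounds to small pull-backs}\label{s:contraction}
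In this section we show that critical pull-backs are small, first for balls centered at~$0$, and then for balls centered anywhere in~$J$.

\subsection{Balls centered at the critical point}
For $n\ge1$, put
$$ \Gamma_n:=\max\Bigl\{|Df^n(c)|^{1/d},\ \min_{\zeta\in f^{-n}(0)}|Df^n(\zeta)|\Bigr\}. $$
If either series in Theorem~\ref{t:criterion} converges for some $t>0$, then $\sum_n\Gamma_n^{-t}<\infty$, and so $\Gamma_n\to\infty$.

\begin{prop}\label{p:bc}
If $f$ has a priori bounds and $\Gamma_n\to\infty$, then $f$ is backward contracting.
\end{prop}

We need one lemma for the proof.

\begin{lem}\label{l:size}
Fix $\lambda\in(0,1)$.
Let $\phi:\D\to V$ be conformal with $\phi(0)=0$, put $R:=|D\phi(0)|$, and suppose $V':=\phi(\lambda\D)$ contains all critical pull-backs of~$V$.
Then each critical pull-back of~$V'$ lies in a critical pull-back~$Y$ of~$V'$, of some order~$n$, such that
$$ \|Y\|\le\frac{CR}{\Gamma_n}\Bigl(\frac{|c_n|}{R}\Bigr)^{1-1/d}
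\quad\text{and}\quad
\sup_Y|Df^n|\le\frac{CR}{\|Y\|}. $$
Here $C$ depends only on $d$ and~$\lambda$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:branch}, the image under~$f$ of the given pull-back lies in $g(V')$, where $g$ is an inverse branch of some $f^{n-1}$ on~$V$.
Thus $c_n\in V'$ and $g(c_n)=c$.
Put $Y:=f^{-1}(g(V'))$ and $\ell:=|Dg(0)|$.
Since $V'\subset B(CR)$, by~\eqref{e:K1} we have
$$ \|Y\|^d\le C\ell R,
\qquad
|Df^n(z)|\le C|z|^{d-1}/\ell\quad\text{for }z\in Y. $$
This gives the second inequality.
A point $\zeta\in Y$ with $f^n(\zeta)=0$ satisfies $|\zeta|^d=|g(0)-g(c_n)|\le C\ell|c_n|$.
Moreover, $|Df^n(c)|=d|c_n|^{d-1}/|Dg(c_n)|$.
So both $|Df^n(\zeta)|$ and $|Df^n(c)|^{1/d}$ are at most $C|c_n|^{1-1/d}\ell^{-1/d}$, and the first inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bc}]
Let $V$ be as in Definition~\ref{d:bounds}, and let $\phi:\D\to V$ be conformal with $\phi(0)=0$.
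By Gr\"otzsch's modulus estimate, the critical pull-backs of~$V$ lie in $\phi(\lambda\D)$, where $\lambda\in(0,1)$ depends only on~$\tau$.
For $i\ge0$, put
$$ V_i:=\phi(\lambda^i\D),\quad R_i:=\lambda^i|D\phi(0)|,\quad m_i:=\inf\{\Gamma_n: n\ge1,\ c_n\in V_i\}, $$
and note that $V_i\supset B(R_i/4)$.
If the critical pull-backs of~$V_i$ lie in~$V_{i+1}$, then by Lemma~\ref{l:size} those of~$V_{i+1}$ lie in $B(CR_i/m_i)$.
As $0$ is not periodic, we can take~$V$ so small that $m_0\ge4C/\lambda^2$.
Then this ball lies in~$V_{i+2}$, and by induction the argument applies to every~$i$.
Hence $\sigma(R_{i+1}/4)\le CR_i/m_i$ for all~$i$.
Since $m_i\to\infty$ and $\sigma$ is monotone, the proposition follows.
\end{proof}

\subsection{Balls centered in the Julia set}

\begin{prop}\label{p:mane}
Suppose $f$ is backward contracting.
For each $r>0$ there is $\eps>0$ such that, for every $w\in J$, all critical pull-backs of $B(w,\eps)$ lie in~$B(r)$.
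\end{prop}
\begin{proof}
Put $C_1:=C_0+2$.
Reducing~$r$, we may assume $\sigma(2r)\le r/C_1^2$.
Put $\eta:=(r/C_1^2)^d$, and choose a point of $B(c,\eta)$ whose forward orbit~$O$ tends to infinity.
The set~$O$ is closed and disjoint from~$J$.
Let $\cD$ be the family consisting of~$B(2r)$ and of the balls
$$ D_x:=B(x,\dist(x,O)/2),\qquad x\notin O. $$
It suffices to prove that all critical pull-backs of members of~$\cD$ lie in~$B(r)$.

Every pull-back of a member of~$\cD$ omits a point~$b$ with $|b-c|\le\eta$.
For~$B(2r)$ this is~\eqref{e:omit}, and for~$D_x$ we take the chosen point.
So by~\eqref{e:K3}, the function $\psi(z):=|z-c|+\eta$ satisfies
\begin{equation}\label{e:harnack}
\sup_{g(\frac12D)}\psi\le C_1\inf_{g(\frac12D)}\psi
\end{equation}
for every $D\in\cD$ and every inverse branch~$g$ on~$D$.

There is nothing to prove for~$B(2r)$.
Let $Y$ be a critical pull-back of~$D_x$ of order~$n$, and assume the assertion for all members of~$\cD$ and all lower orders.
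If $0\in f^k(Y)$ for some $0<k<n$, then $f^k(Y)\subset B(r)$.
So $Y$ lies in a critical pull-back of~$B(r)$, hence in~$B(r)$.

Otherwise $f(Y)=G(D_x)$, where $G$ is an inverse branch of~$f^{n-1}$ with $G(c_n)=c$.
Given $y\in D_x$, cut the segment $[c_n,y]$ into four equal pieces, and let $I$ be one of them, with midpoint~$x'$.
The length of~$I$ is less than $\dist(x,O)/4$, and $\dist(x',O)>\dist(x,O)/2$, so $I\subset\frac12D_{x'}$.
Thus there is a least $m\le n-1$ such that $f^m(G(I))\subset\frac12D$ for some $D\in\cD$.
No earlier image of~$G(I)$ is contained in $B(r)=\frac12B(2r)$.
By the induction hypothesis and Lemma~\ref{l:branch}, we have $G(I)\subset g(\frac12D)$ for an inverse branch~$g$ on~$D$.
Applying~\eqref{e:harnack} to the four pieces in turn, we obtain
$$ |G(y)-c|<\psi(G(y))\le C_1^4\psi(c)=C_1^4\eta\le r^d. $$
Hence $Y\subset B(r)$.
\end{proof}

\section{Convergence at the critical point bounds the dimension}\label{s:dimension}
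Here we prove Theorem~\ref{t:dimension}, and with it Theorem~\ref{t:main}.
The proof is in~\S\ref{ss:proof}, after a lemma that carries each small annulus around~$0$ to a much larger scale.

\subsection{Expanding an annulus}
Put
$$ A(r):=\{z: r/3<|z|<r\}
\quad\text{and}\quad
\rho(r):=\min_{n\ge1}\|f^n(B(r))\|. $$
The minimum is attained because $B(r)$ meets the basin of infinity.
The ball~$B(r)$ lies in a critical pull-back of $B(\rho(r))$, so $r\le\sigma(\rho(r))$.
If $f$ is backward contracting, it follows that $r/\rho(r)\to0$ as $r\to0$.

\begin{lem}\label{l:annulus}
Suppose $f$ is backward contracting, and fix $\beta\in(0,1)$.
For every small~$r$ there are $n\ge1$ and $R\ge\rho(r)$ such that $f^n(B(r))\subset B(R)$, and such that $A(r)$ is a union of at most~$C$ open sets on each of which
$$ |x-y|\le L\,|f^n(x)-f^n(y)|,
\quad\text{where}\quad
L:=C\,\frac{r}{\rho(r)}\Bigl(\frac{\rho(r)}{R}\Bigr)^{\beta}. $$
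\end{lem}
\begin{proof}
By the \emph{distortion} of an injective map we mean the product of its Lipschitz constant and that of its inverse.
By~\eqref{e:K1}, an absolute constant~$C_2$ bounds the distortion on~$\frac12D$ of every univalent map on a ball~$D$.
Since $f$ is univalent on $B(z,2|z|/d)$ for $z\ne0$, this constant also bounds the distortion of~$f$ on each set~$E$ with $\diam E<\|E\|/d$.

Fix $K$ with $(K/5)^{1-\beta}\ge C_2^2$.
There is $\eps>0$ such that for all $w\in J$ and $\delta\le\eps$,
\begin{equation}\label{e:gain}
\text{the critical pull-backs of $B(w,\delta)$ lie in $B((|w|+\delta)/K)$.}
\end{equation}
Indeed, backward contraction gives this when $|w|+\delta$ is below some $r_0>0$, and Proposition~\ref{p:mane}, applied to~$r_0/K$, gives it in the remaining case.

Put $\rho:=\rho(r)$, $E_k:=f^k(B(r))$, $R_k:=\|E_k\|$, and $\delta_k:=\diam E_k$.
Fix $\theta\in(0,1/d)$, and let $n\ge1$ be the least integer with $\delta_n\ge\theta R_n$.
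It exists because $0\in E_k$ for large~$k$.
Each $E_k$ contains $c_k\in J$, so $\delta_k<2\theta\|J\|$ for $1\le k<n$.
Taking $\theta$ and~$r$ small, with $\theta$ independent of~$r$, we thus have $2\delta_k\le\eps$ for all $k\le n$.

We prove by induction on $k=1,\dots,n$ that $f^{k-1}$ is injective on~$E_1$, with distortion at most $C_2(R_k/\rho)^{1-\beta}$.
Pull back $B(c_k,2\delta_k)$ along the sets $E_{k-1},E_{k-2},\dots$, and let $j<k$ be the largest index at which the pull-back contains~$0$.
There is one, since $0\in E_0$.
Then $f^{k-j-1}$ has distortion at most~$C_2$ on~$E_{j+1}$.
If $j=0$ we are done, because $R_k\ge\rho$.
If $j\ge1$, then $f$ has distortion at most~$C_2$ on~$E_j$, and $R_j\le5R_k/K$ by~\eqref{e:gain}.
So the distortion of $f^{k-1}=f^{k-j-1}\circ f\circ f^{j-1}$ on~$E_1$ is at most
$$ C_2^3(R_j/\rho)^{1-\beta}\le C_2(R_k/\rho)^{1-\beta}. $$
This completes the induction.

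Put $R:=R_n$.
The Lipschitz constant of~$f^{n-1}$ on $E_1=B(c,r^d)$ is at least $\delta_n/(2r^d)\ge\theta R/(2r^d)$.
So that of its inverse is at most $C(r^d/\rho)(\rho/R)^\beta$.
Finally, by scaling, $A(r)$ is a union of a bounded number of open sets on which $|x-y|\le Cr^{1-d}|f(x)-f(y)|$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:dimension}}\label{ss:proof}
By Proposition~\ref{p:bc}, the map~$f$ is backward contracting.
For $s\in[t/2,t]$, consider the Hausdorff content
$$ \nu_s(E):=\inf\Bigl\{\sum_i(\diam U_i)^s : E\cap J\subset\bigcup_iU_i\Bigr\}, $$
the infimum being over countable covers.
It is finite and countably subadditive, and $\nu_s(B(r))\le(2r)^s$.
Since $J$ is completely invariant, $\nu_s(g(E))\le L^s\nu_s(E)$ whenever $g$ is an $L$-Lipschitz right inverse of an iterate of~$f$ on~$E$.
We show that $\nu_s(J)=0$ for some $s<t$, which implies $\HD(J)\le s$.

\smallskip\noindent\textbf{1.}
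Put $\alpha:=t/4$.
We first find $r_1>0$, independent of~$s$, such that
\begin{equation}\label{e:fraction}
\nu_s(B(r))\le(r/r_1)^\alpha\,\nu_s(J)\quad\text{for all }r>0.
\end{equation}
The number $M:=\sup_{r>0}r^{-\alpha}\nu_s(B(r))$ is finite.
Apply Lemma~\ref{l:annulus} with $\beta=1/2$.
For small~$r$ we have $L\le1$, and so
$$ \nu_s(A(r))\le CL^{t/2}\nu_s(B(R))\le CL^{t/2}MR^\alpha\le C\bigl(r/\rho(r)\bigr)^{\alpha}Mr^\alpha, $$
with $C$ independent of~$s$.
Recall that $r/\rho(r)\to0$.
Summing over the annuli $A(2^{-j}r)$, $j\ge0$, which cover $B(r)\setminus\{0\}$, we obtain~$r_1$ such that $\nu_s(B(r))\le Mr^\alpha/2$ for $r\le r_1$.
Hence $M\le\max\{M/2,\ r_1^{-\alpha}\nu_s(J)\}$, which proves~\eqref{e:fraction}.

\smallskip\noindent\textbf{2.}
Let $C_3$ be the constant in~\eqref{e:K1} for $\lambda=1/2$.
Fix $r$ so small that
$$ \sigma(2r)\le r
\quad\text{and}\quad
C_3^t\,(r/r_1)^\alpha\,\cP(0,t)<1/2. $$
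Let $\eps$ be given by Proposition~\ref{p:mane} for this~$r$.
Choose a finite subset~$X$ of the backward orbit of~$0$ such that the balls $B(w,\eps/2)$, $w\in X$, cover~$J$.
If $f^m(w)=0$, then $\cP_n(w,t)\le|Df^m(w)|^t\,\cP_{n+m}(0,t)$, which tends to~$0$ as $n\to\infty$.
So we can fix~$n$ with
$$ C_3^t\sum_{w\in X}\cP_n(w,t)<1/2. $$

Let $y\in J$, and apply Lemma~\ref{l:branch} with $E=\{y\}$ and $A=B(r)$.
If the orbit of~$y$ first enters~$B(r)$ at a time $0\le k<n$, then $y\in g(B(r))$ for an inverse branch~$g$ of~$f^k$ on~$B(2r)$.
Otherwise $y\in g(B(w,\eps/2))$ for some $w\in X$ and some inverse branch~$g$ of~$f^n$ on $B(w,\eps)$.
Distinct inverse branches of an iterate on a ball take distinct values at its center.
So~\eqref{e:K1} and~\eqref{e:fraction} give
$$ \nu_s(J)\le C_3^s\Bigl((r/r_1)^\alpha\sum_{k=0}^{n-1}\cP_k(0,s)+\sum_{w\in X}\cP_n(w,s)\Bigr)\nu_s(J). $$
The factor multiplying $\nu_s(J)$ is a finite sum, continuous in~$s$, and less than~$1$ at $s=t$.
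It is therefore less than~$1$ at some $s\in[t/2,t)$, and for this~$s$ we have $\nu_s(J)=0$.
Theorems~\ref{t:dimension} and~\ref{t:main} are proved.
\qed

\section{Convergence at the critical point implies forward summability}\label{s:direct}
This section gives the direct implication in Theorem~\ref{t:criterion}, which holds for all $t>0$.

\begin{prop}\label{p:direct}
If $f$ has a priori bounds and $\cP(0,t)<\infty$, then $\sum_n|Df^n(c)|^{-t/d}<\infty$.
\end{prop}

The proof follows a lemma that is used for both implications.
A radius is \emph{dyadic} if it is an integer power of~$2$.

\begin{lem}\label{l:summable}
If $f$ has a priori bounds and $\sum_n\Gamma_n^{-t}<\infty$, then $f$ is backward contracting and
\begin{equation}\label{e:summable}
\sum_{R\le1\text{ dyadic}}\bigl(\sigma(R)/R\bigr)^t<\infty.
\end{equation}
\end{lem}
\begin{proof}
The first assertion is Proposition~\ref{p:bc}.
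For small~$R$, Lemma~\ref{l:size} applies to $V=B(2R)$ and $V'=B(R)$, and gives
$$ \bigl(\sigma(R)/R\bigr)^t\le C\sum_{n\ge1:\,|c_n|<R}\bigl(|c_n|/R\bigr)^{t(1-1/d)}\,\Gamma_n^{-t}. $$
Now sum over~$R$; for each~$n$ the resulting series is geometric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:direct}]
Put $u_n:=|Df^n(c)|^{-t/d}$.
Let $r$ be dyadic and so small that $\sigma(16R)<R/2$ for all $R\le r$.
To each $n\ge1$ with $|c_n|<r$ we associate a pair $(R,k)$.
Here $R$ is the dyadic radius with $R/2\le|c_n|<R$, and $k\ge0$ is the last time before~$n$ with $|c_k|<\sigma(16R)$.

By Lemma~\ref{l:branch}, an inverse branch~$g$ of $f^{n-k-1}$ on $B(16R)$ sends $c_n$ to~$c_{k+1}$.
By~\eqref{e:omit}, it omits a point within $2\sigma(16R)^d$ of~$c_{k+1}$.
Applying~\eqref{e:K2} on $B(c_n,8R)$, we obtain
$$ |Df^{n-k-1}(c_{k+1})|\ge R/\sigma(16R)^d. $$
If $n'<n$ has the same pair, then $f^{n'-k-1}\circ g$ omits~$0$ and sends $c_n$ to~$c_{n'}$, so~\eqref{e:K2} gives $|Df^{n-n'}(c_{n'})|\ge2$.
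Thus the displayed derivative at least doubles from one time with pair $(R,k)$ to the next.
Since
$$ |Df^n(c)|=|Df^k(c)|\cdot|Df^{n-k-1}(c_{k+1})|\cdot d|c_n|^{d-1}, $$
the sum of~$u_n$ over these times is at most $Cu_k(\sigma(16R)/R)^t$.
Let $T_m$ be the sum of~$u_n$ over all $0\le n\le m$ with $|c_n|<r$.
Then
$$ T_m\le1+CT_m\sum_{R\le r\text{ dyadic}}\bigl(\sigma(16R)/R\bigr)^t. $$
By Lemma~\ref{l:summable}, we can fix~$r$ so small that this implies $T_m\le2$ for all~$m$.

It remains to treat the times with $|c_n|\ge r$.
Let $\eps<\diam(J)/2$ be given by Proposition~\ref{p:mane}, and choose~$N$ such that $f^N(B(y,\eps/8))\supset J$ for all $y\in J$.
Suppose $y\in J$ and $y,\dots,f^{N-1}(y)\notin B(r)$.
By Lemma~\ref{l:branch}, an inverse branch of~$f^N$ on $B(f^N(y),\eps)$ sends $f^N(y)$ to~$y$.
Its image cannot contain $B(y,\eps/8)$, so $|Df^N(y)|\ge2$ by~\eqref{e:K2}.
Hence, if $k$ is the last time before~$n$ with $|c_k|<r$, then $u_n/u_k$ is exponentially small in $n-k$, uniformly in~$k$.
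Therefore $\sum_nu_n<\infty$.
\end{proof}

\section{Forward summability implies convergence at the critical point}\label{s:reverse}
By Lemma~\ref{l:summable}, the following proposition completes the proof of Theorem~\ref{t:criterion}.

\begin{prop}\label{p:reverse}
If $f$ is backward contracting, $t>h$, and~\eqref{e:summable} holds, then $\cP(0,t)<\infty$.
\end{prop}

We repeat the maximum principle of~\S\ref{ss:proof} for the truncated Poincar\'e series.
Before that, we estimate the first entries to a small ball.

\subsection{First entries}
Let $\cG(r)$ be the set of inverse branches~$g$ on~$B(2r)$, of any iterate~$f^k$ with $k\ge0$, such that the orbit of some point of $g(B(r))$ first enters~$B(r)$ at time~$k$.
Put $\cF(r,s):=\sum_{g\in\cG(r)}|Dg(0)|^s$.

\begin{lem}\label{l:entry}
If $f$ is backward contracting and $h<\alpha<t$, then
$$ \liminf_{r\to0}r^\alpha\cF(r,t)=0. $$
\end{lem}
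\begin{proof}
Fix $\gamma\in(0,1)$ with $h+\gamma+\gamma(t-h)<\alpha$.
Let $\Delta(R)$ be the supremum of the diameters of the pull-backs of~$B(R)$.
Given $K\ge2$, for small~$R$ we have $\sigma(KR)\le R$.
Then Lemma~\ref{l:branch}, \eqref{e:K1}, and Schwarz's lemma give $\Delta(R)\le C\Delta(KR)/K$, with $C$ absolute.
Taking $K^\gamma\ge C$ and iterating, we get $\Delta(R)=O(R^{1-\gamma})$.
So for $g\in\cG(r)$ we have $|Dg(0)|\le\Delta(2r)/(2r)\le Cr^{-\gamma}$, and
\begin{equation}\label{e:exponents}
\cF(r,t)\le Cr^{-\gamma(t-h)}\cF(r,h).
\end{equation}

Let $\nu$ be a conformal measure of exponent~$h$.
If $g\in\cG(r)$ is a branch of~$f^k$ and $0\le i<k$, then $f^i\circ g$ omits~$0$, so $|f^i\circ g|\ge r/C_0$ on~$B(r)$ by~\eqref{e:K3}.
Thus every point of $g(B(r/C_0))$ first enters $B(r/C_0)$ at time~$k$, and these sets are pairwise disjoint as $g$ varies.
By conformality and~\eqref{e:K1},
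\begin{equation}\label{e:disjoint}
\cF(r,h)\,\nu(B(r/C_0))\le C.
\end{equation}

Finally, fix a small $R_0>0$.
Then $\nu(B(R_0))>0$, because an iterate of this ball covers~$J$.
Given~$R_i$, apply Lemma~\ref{l:size} with $V=B(2R_i)$ and $V'=B(R_i)$, and put $R_{i+1}:=\|Y\|\le\sigma(R_i)$.
As $f^n(Y)=B(R_i)$, the second inequality of that lemma gives
$$ \nu(B(R_i))\le(CR_i/R_{i+1})^h\,\nu(B(R_{i+1}))\le(R_i/R_{i+1})^{h+\gamma}\,\nu(B(R_{i+1})). $$
The last step holds by backward contraction if $R_0$ is small enough.
So $R_i\to0$ and $\nu(B(R_i))\ge R_i^{h+\gamma}/C$.
The lemma follows from~\eqref{e:exponents} and~\eqref{e:disjoint} with $r=C_0R_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:reverse}}
Fix $\alpha\in(h,t)$.
For $m\ge0$, let $\mu$ be the measure giving mass $|Df^k(z)|^{-t}$ to each $z\in f^{-k}(0)$ with $0\le k\le m$.
We bound $\mu(J)$ independently of~$m$.
Note that $\mu(\{0\})=1$, and that
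\begin{equation}\label{e:atoms}
\mu(\{z\})=|Df^n(z)|^{-t}\mu(\{f^n(z)\})
\end{equation}
for every atom~$z$ with $Df^n(z)\ne0$.

Let $M\ge0$ be the least number such that $\mu(B(r))\le2+Mr^\alpha$ for all $r>0$.
It is finite, since $\mu$ has finite support.
By~\eqref{e:atoms} and Lemma~\ref{l:annulus} with $\beta=\alpha/t$, for small~$r$ we have
\begin{equation}\label{e:annuli}
\mu(A(r))\le CL^t(2+MR^\alpha)\le C\bigl(r/\rho(r)\bigr)^t+C\bigl(r/\rho(r)\bigr)^{t-\alpha}Mr^\alpha.
\end{equation}
Group the radii $r'=2^{-j}r$, $j\ge0$, according to the dyadic~$R'$ with $\rho(r')\le R'<2\rho(r')$.
Since $r'\le\sigma(R')$ and $\rho(r')\le|c|+1$, we get
$$ \sum_{r'}\bigl(r'/\rho(r')\bigr)^t\le C\sum_{R'\le2|c|+2\text{ dyadic}}\bigl(\min\{r,\sigma(R')\}/R'\bigr)^t. $$
By~\eqref{e:summable} and dominated convergence, this tends to~$0$ with~$r$.
Summing~\eqref{e:annuli} over the radii~$r'$ and adding the atom at~$0$, we find~$r_1$, independent of~$m$, such that $\mu(B(r))\le2+Mr^\alpha/2$ for $r\le r_1$.
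As in~\S\ref{ss:proof}, it follows that $M\le r_1^{-\alpha}\mu(J)$.

The orbit of every atom of~$\mu$ enters~$B(r)$.
So for small~$r$, by Lemma~\ref{l:branch}, \eqref{e:K1}, and~\eqref{e:atoms},
$$ \mu(J)\le C\cF(r,t)\,\mu(B(r))\le C\cF(r,t)\bigl(2+(r/r_1)^\alpha\mu(J)\bigr). $$
By Lemma~\ref{l:entry}, we can choose~$r$, independent of~$m$, such that $C\cF(r,t)(r/r_1)^\alpha\le1/2$.
Then $\mu(J)\le4C\cF(r,t)<\infty$ for all~$m$, and so $\cP(0,t)$ is finite.
\qed

\begin{thebibliography}{Man93}

\bibitem[DU91]{DU91}
M.~Denker and M.~Urba\'nski, \emph{On Sullivan's conformal measures for rational maps of the Riemann sphere}, Nonlinearity \textbf{4} (1991), 365--384.

\bibitem[DT16]{DT16}
H.~Duminil-Copin and V.~Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. \textbf{343} (2016), 725--745.

\bibitem[LS08]{LS08}
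H.~Li and W.~Shen, \emph{Dimensions of the Julia sets of rational maps with the backward contraction property}, Fund. Math. \textbf{198} (2008), 165--176.

\bibitem[LS10]{LS10}
H.~Li and W.~Shen, \emph{On non-uniform hyperbolicity assumptions in one-dimensional dynamics}, Sci. China Math. \textbf{53} (2010), 1663--1677.

\bibitem[LS13]{LS13}
H.~Li and W.~Shen, \emph{Topological invariance of a strong summability condition in one-dimensional dynamics}, Int. Math. Res. Not. (2013), 1783--1799.

\bibitem[Ma\~n93]{Man93}
R.~Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 1--11.

\bibitem[Mil06]{Mil06}
J.~Milnor, \emph{Dynamics in one complex variable}, third ed., Princeton University Press, 2006.

\bibitem[Pom92]{Pom92}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Pra98]{Pra98}
E.~A. Prado, \emph{Ergodicity of conformal measures for unimodal polynomials}, Conform. Geom. Dyn. \textbf{2} (1998), 29--44.

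\bibitem[Prz93]{Prz93}
F.~Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. \textbf{119} (1993), 309--317.

\bibitem[Riv07]{Riv07}
J.~Rivera-Letelier, \emph{A connecting lemma for rational maps satisfying a no-growth condition}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 595--636.

\bibitem[RS12]{RS13}
J.~Rivera-Letelier and W.~Shen, \emph{On Poincar\'e series of unicritical polynomials at the critical point}, arXiv:1210.8285 (2012).

\bibitem[RS14]{RS14}
J.~Rivera-Letelier and W.~Shen, \emph{Statistical properties of one-dimensional maps under weak hyperbolicity assumptions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 1027--1083; arXiv:1004.0230.

\bibitem[ST00]{ST00}
M.~Shishikura and Tan Lei, \emph{An alternative proof of Ma\~n\'e's theorem on non-expanding Julia sets}, The Mandelbrot set, theme and variations, Cambridge University Press, 2000, 265--279.

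\bibitem[Sul83]{Sul83}
D.~Sullivan, \emph{Conformal dynamical systems}, Geometric dynamics, Lecture Notes in Math. \textbf{1007}, Springer, 1983, 725--752.

\end{thebibliography}

\end{document}
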